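\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\kpro}{K\mathbb{P}^{1}}
\newcommand{\fpro}{F\mathbb{P}^{1}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Ov}{\mathcal{O}_{v}}
\newcommand{\Ow}{\mathcal{O}_{w}}
\newcommand{\lp}{\mathcal{L}_{\mathbb{P}}}
\newcommand{\lval}{\mathcal{L}_{\mathrm{val}}}
\newcommand{\lcval}{\mathcal{L}_{\mathrm{c,val}}}
\newcommand{\lring}{\mathcal{L}_{\mathrm{ring}}}
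\newcommand{\DOAG}{\mathrm{DOAG}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}

\title[A Short Proof of the Approximate AKE Principle]{A Short Proof of the Approximate AKE Principle for Metric Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hils and Ludwig classified the metric valued fields of equicharacteristic $0$ with dense value group up to elementary equivalence in continuous logic. We give a short proof of their theorem. A single coarsening of an ultrapower turns the theory of the field into the theory of a residue field, and two elementary arguments pass between this residue field and the projective line. We use the classical Ax-Kochen-Ershov principle in its basic form, and need neither definability results for henselian valuations nor the Keisler-Shelah Theorem.
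\end{abstract}

\maketitle

\section{Introduction}
Ben Yaacov \cite{BY} brought \textit{metric valued fields}, i.e., fields that are complete for a non-archimedean absolute value, within the scope of continuous logic. As such a field $K$ is usually unbounded, he replaces it by its projective line $\kpro$. He analyses this structure in detail for algebraically closed and for real closed fields.

Hils and Ludwig \cite{HL} found the form that the Ax-Kochen-Ershov (AKE) principle takes in this setting. Suppose that $K$ has equicharacteristic $0$ and that its value group $\Gamma_K$ is dense in $\Rp$. Let $\fG$ and $\fF$ be the first-order theories of $\Gamma_K$ and of the residue field $k_K$. The pair $(\fG,\fF)$ is not an invariant of the theory of $\kpro$, since in a metric ultrapower it gets replaced by its \textit{residue shift}
\[(\fG,\fF)^{\sh}=\bigl(\DOAG,\Th(k_K((t^{\Gamma_K})))\bigr).\]
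Here $\DOAG$ is the theory of non-trivial divisible ordered abelian groups. A pair is \textit{admissible} if it is not the shift of a different pair. The class $\mathcal{C}(\fG,\fF)$ of an admissible pair collects the metric valued fields whose pair is $(\fG,\fF)$ or $(\fG,\fF)^{\sh}$ (see Definition~\ref{D:classes}). The main theorem of \cite{HL} says that these classes correspond exactly to the complete theories.

\begin{theoremA*}[Theorem~\ref{T:main}]
For metric valued fields $K$ and $F$ of equicharacteristic $0$ whose value groups are dense, $\kpro\equiv\fpro$ holds precisely when there is an admissible pair $(\fG,\fF)$ with $K,F\in\mathcal{C}(\fG,\fF)$.
\end{theoremA*}

From it, Hils and Ludwig derive a criterion that does not mention the valuations.

\begin{theoremB*}[Corollary~\ref{C:ring}]
For $K$ and $F$ as in Theorem~A, $\kpro\equiv\fpro$ holds precisely when $K$ and $F$ are elementarily equivalent as pure fields.
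\end{theoremB*}

In this note we give a shorter and more elementary proof of both results. In a classical ultrapower of $K$, the sequences with $\lim|x_i|\leq 1$ form a valuation ring. Writing $\ell_K$ for its residue field, we show
\[\kpro\equiv\fpro\iff\ell_K\equiv\ell_F\iff K\equiv F\iff K,F\text{ lie in a common class.}\]
The first equivalence is a back-and-forth argument in one direction and an approximation of continuous formulas by first-order step functions in the other. The second holds because $\ell_K\equiv K$. This already gives Theorem~B. The third involves no continuous logic. It comes down to comparing two henselian valuations on one field, which we do by applying Hensel's Lemma to a polynomial of the form $f+eX$.

The proof in \cite{HL} takes a longer route. It describes the valued field underlying an arbitrary metric ultraproduct, using Ben Yaacov's reconstruction theorem and two successive coarsenings. It produces isometries with the Keisler-Shelah Theorem. It then shows that the classes are axiomatisable, by checking closure under ultraproducts and ultraroots. To separate the classes it uses Hong's definability theorem \cite{Hong} and the comparability theorem for henselian valuations. We invoke none of these results. Besides textbook facts on valuations, ultrapowers and compactness, we rely only on the AKE principle without parameters and on the classical description of regular ordered groups, both of which \cite{HL} uses as well.

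Several ideas are taken from \cite{HL}: the comparison of classical and metric ultrapowers, the residue shift, and the use of a constant to fix the scale of the value group. Our Proposition~\ref{P:shift} and Lemma~\ref{L:fibres} are versions of \cite[Proposition~3.10 and Lemmas~2.15, 2.16]{HL}, and we prove them in full. The coarsening that we use is also central to the work of Jahnke and Kartas \cite{JK} on perfectoid fields. Approximation by step functions is a standard device, see for instance \cite[Section~2.1]{RSS}. The result of \cite{HL} on difference fields is independent of Theorem~A and is not treated here.

\subsection*{Structure of the article}
Section~\ref{S:prelim} lists the facts we quote and proves three lemmas on henselian fields. In Section~\ref{S:ult} we define $\ell_K$ and give coordinates for the metric ultrapower. Section~\ref{S:main} identifies the classes and states the main theorem, whose proof is completed in Section~\ref{S:proof}.

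\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Prerequisites}
We write valuations multiplicatively. A valuation $v$ has valuation ring $\Ov$, maximal ideal $\mathfrak{m}_v$, value group $\Gamma_v$ and residue field $k_v$. Residue maps are denoted by $\res$. The Hahn series field $k((t^\Gamma))$ is henselian, with value group $\Gamma$ and residue field $k$.

For fields, $\equiv$ and $\Th$ refer to the language of rings $\lring$, and for ordered groups to the language of ordered groups. Valued fields are structures in the usual language $\lval$ with sorts for the field, the value group (with $0$ adjoined) and the residue field. Adding a constant to the value group sort gives $\lcval$.

\begin{fact}[{\cite[Sections~1.3, 2.3 and 4.1]{EP}}]\label{F:val}
Let $v$ be a valuation on a field $L$.
\begin{enumerate}
\item If $v$ is henselian and $f\in\Ov[X]$, monic or not, then each simple root in $k_v$ of the reduction of $f$ lifts to a root of $f$. Complete non-archimedean absolute values are henselian.
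\item The rings between $\Ov$ and $L$ are valuation rings, and they correspond bijectively to the convex subgroups of $\Gamma_v$. If $\Ow$ corresponds to $C$, then $\Gamma_w\cong\Gamma_v/C$, and $v$ induces a valuation on $k_w$ with value group $C$ and residue field $k_v$. If $v$ is henselian, so are $w$ and the induced valuation.
\end{enumerate}
\end{fact}

\begin{fact}[AKE principle \cite{AK,Er}]\label{F:AKE}
Two henselian valued fields of residue characteristic $0$ are elementarily equivalent in $\lval$ as soon as their value groups are elementarily equivalent and their residue fields are elementarily equivalent.
\end{fact}

When the value groups are divisible, a constant can be added at no cost.

\begin{lemma}\label{L:constant}
Let $(L,v)$ and $(L',v')$ be henselian, with divisible value groups and with residue fields $k_v\equiv k_{v'}$ of characteristic $0$. If $c\in\Gamma_v$ and $c'\in\Gamma_{v'}$ are both less than $1$, then $(L,v,c)\equiv(L',v',c')$ in $\lcval$.
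\end{lemma}

\begin{proof}
As $\DOAG$ is complete, both valued fields are elementarily equivalent to $H=k_v((t^{\Rp}))$ by Fact~\ref{F:AKE}. The automorphisms $\gamma\mapsto\gamma^\lambda$ of $\Rp$, for $\lambda>0$, act transitively on the interval $(0,1)$, and they lift to $H$ by acting on exponents. So an $\lval$-formula $\theta(\gamma)$ holds in $H$ either everywhere or nowhere on $(0,1)$. Each alternative is an $\lval$-sentence, and therefore passes to $(L,v)$ and $(L',v')$.
\end{proof}

\subsection{Regular valuations}
A non-trivial ordered abelian group $\Gamma$ is \textit{regular dense} if, for every $n\geq1$, the subgroup $\Gamma^n$ of $n$-th powers meets every interval $(\alpha,\beta)$ with $\alpha<\beta$. This is a first-order property. It holds for dense subgroups of $\Rp$ and for models of $\DOAG$, and it passes to non-trivial convex subgroups. By part (1) of the next fact, it agrees with the definition in \cite{HL}.

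\begin{fact}[\cite{Conrad,RZ}]\label{F:RZ}\mbox{}
\begin{enumerate}
\item A non-trivial densely ordered abelian group is regular dense if and only if all its quotients by non-trivial convex subgroups are divisible.
\item Regular dense groups $\Gamma$ and $\Delta$ with $\Gamma/\Gamma^p\cong\Delta/\Delta^p$ for all primes $p$ are elementarily equivalent.
\end{enumerate}
\end{fact}

\begin{definition}
A valuation $v$ is \textit{good} if it is henselian, $k_v$ has characteristic $0$ and $\Gamma_v$ is regular dense. Its \textit{invariant} is $\inv(v):=(\Th(\Gamma_v),\Th(k_v))$.
\end{definition}

\begin{lemma}\label{L:coarse}
Let $v$ be a good valuation on $L$ and let $\Ov\subsetneq\Ow\subsetneq L$. Then $w$ is good and $\inv(w)=(\DOAG,\Th(L))$.
\end{lemma}

\begin{proof}
Let $C$ be the convex subgroup corresponding to $w$. It is proper and non-trivial, so $\Gamma_w\cong\Gamma_v/C$ is non-trivial and divisible. For each prime $p$ we get $C\Gamma_v^p=\Gamma_v$, and convexity gives $C\cap\Gamma_v^p=C^p$. Hence $C/C^p\cong\Gamma_v/\Gamma_v^p$, and $C\equiv\Gamma_v$ by Fact~\ref{F:RZ}. By Fact~\ref{F:val}(2), $w$ is henselian and $k_w$ carries a henselian valuation with value group $C$ and residue field $k_v$. The AKE principle yields $k_w\equiv L$.
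\end{proof}

The first half of the next proof is a direct argument for a classical fact that goes back to F.~K.~Schmidt (see \cite[Section~4.4]{EP}).

\begin{lemma}\label{L:incomparable}
Let $v$ and $w$ be good valuations on $L$ such that neither of $\Ov$, $\Ow$ contains the other. Then $\inv(v)=\inv(w)$.
\end{lemma}

\begin{proof}
Dividing an element of $\Ov\setminus\Ow$ by an element of $\Ow\setminus\Ov$, we obtain $s$ with $v(s)<1$ and $w(s)>1$. Let $f\in\Ov[X]$ be monic of degree at least $2$. Put $e=sa$, where $a$ is a coefficient of $f$ of maximal $w$-value. Then $e\in\mathfrak{m}_v$ and $f/e\in\mathfrak{m}_w[X]$. The polynomial $X+f/e$ reduces to $X$ modulo $\mathfrak{m}_w$, so it has a root $x\in L$. Being a root of the monic polynomial $f+eX\in\Ov[X]$, this element lies in $\Ov$, and $f(x)=-ex\in\mathfrak{m}_v$. Thus $k_v$ is algebraically closed. By symmetry so is $k_w$, whence $k_v\equiv k_w$.

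By Hensel's Lemma, all units of $\Ov$ and of $\Ow$ are now $p$-th powers, for every prime $p$. So $\Gamma_v/\Gamma_v^p\cong L^\times/(L^{\times})^p\cong\Gamma_w/\Gamma_w^p$, and $\Gamma_v\equiv\Gamma_w$ by Fact~\ref{F:RZ}.
\end{proof}

\subsection{Continuous Logic}
Our reference is \cite{BBHU}. Formulas take values in $[0,1]$ and are built from atomic ones by continuous connectives $[0,1]^m\to[0,1]$ and the quantifiers $\sup$ and $\inf$. Two tuples have the \textit{same type} if every formula takes the same value on them.

We fix a non-principal ultrafilter $\mathcal{D}$ on $\mathbb{N}$. The \textit{metric ultrapower} of a structure $M$ consists of the sequences in $M$. Predicates and distances are evaluated as limits along $\mathcal{D}$, and sequences at distance $0$ are identified.

\begin{fact}[{\cite[Theorem~5.4 and Section~7]{BBHU}}]\label{F:sat}
In a countable language, the metric ultrapower of $M$ is elementarily equivalent to $M$ and $\aleph_1$-saturated. In particular, if $N,N'$ are two such ultrapowers and finite tuples $\bar m$ in $N$ and $\bar m'$ in $N'$ have the same type, then for every $m\in N$ there is $m'\in N'$ such that $(\bar m,m)$ and $(\bar m',m')$ have the same type.
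\end{fact}

\subsection{Metric valued fields}
Ben Yaacov's language $\lp$ \cite[Definitions~1.4 and 1.5]{BY} has a constant $\infty$ and an $n$-ary predicate $\|P\|$ for each $P\in\mathbb{Z}[X_1,\dots,X_n]$. Let $d_j=\deg_{X_j}P$, and let $P^h=P(X_1/Y_1,\dots,X_n/Y_n)\prod_jY_j^{d_j}$ be the homogenisation of $P$. For a metric valued field $K$, the structure $\kpro$ is given by $\infty=[1:0]$ and
\begin{equation}\label{E:pred}
\bigl\|P([x_1:y_1],\dots,[x_n:y_n])\bigr\|=\frac{|P^h(x_1,y_1,\dots,x_n,y_n)|}{\prod_j\max(|x_j|,|y_j|)^{d_j}}.
\end{equation}
Its metric $d$ is the predicate $\|X_1-X_2\|$.

From now on, $K$ and $F$ denote metric valued fields of equicharacteristic $0$ with value groups dense in $\Rp$. The absolute value of $K$ is then a good valuation, and we write $\inv(K)$ for its invariant.

\section{Ultrapowers and Residue Shift}\label{S:ult}

Let $(K^{\cl},v)$ be the classical $\mathcal{D}$-ultrapower of the valued field $K$. By \L o\'s's Theorem, $v$ is good and $K^{\cl}\equiv K$. For $x\in K^{\cl}$ represented by $(x_i)_i$, put $|x|:=\lim_{i\to\mathcal{D}}|x_i|\in[0,\infty]$. Where it is finite, this function is multiplicative and satisfies the ultrametric inequality. Hence
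\[R_K:=\{x\in K^{\cl}:|x|\leq1\}\]
is a ring containing $\Ov$, and so a valuation ring. Its maximal ideal is $\{x:|x|<1\}$. We write $w_K$ for its valuation and $\ell_K$ for its residue field.

Since the value group of $K$ is dense, we may fix $b\in K^{\cl}$ with $|b|=1/2$. Set $c_K:=w_K(b)<1$. For $z\in R_K$ and integers $j\geq0$, $q\geq1$ we have
\begin{equation}\label{E:scale}
|z|\leq2^{-j/q}\iff z^qb^{-j}\in R_K\iff w_K(z)^q\leq c_K^{\,j}.
\end{equation}

\begin{proposition}[Residue shift]\label{P:shift}
The valuation $w_K$ is good, its value group is divisible, and $\ell_K\equiv K$.
\end{proposition}

\begin{proof}
By density there is a sequence $(a_i)_i$ in $K$ with $|a_i|>1$ and $|a_i|\to1$. Its class lies in $R_K\setminus\Ov$. Also $b^{-1}\notin R_K$. So Lemma~\ref{L:coarse} applies.
\end{proof}

The ring $R_K$ provides coordinates for the metric ultrapower $M_K$ of $\kpro$. Let
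\[S_K:=\{(x,y)\in R_K^2: x=1\text{ or }y=1\},\]
and let $\rho:S_K\to M_K$ send $(x,y)$ to the class of the sequence $([x_i:y_i])_i$. Thus $\infty=\rho(1,0)$. For $a\in R_K$ we abbreviate $\rho(a,1)$ by $\hat a$.

\begin{lemma}\label{L:coordinates}\mbox{}
\begin{enumerate}
\item The map $\rho$ is surjective.
\item $\|P(\rho(s_1),\dots,\rho(s_n))\|=|P^h(s_1,\dots,s_n)|$ for all $P\in\mathbb{Z}[X_1,\dots,X_n]$ and all $s_1,\dots,s_n\in S_K$.
\item A point of $M_K$ has distance $1$ from $\infty$ if and only if it is $\hat a$ for some $a\in R_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each point of $\kpro$ is $[x:1]$ with $|x|\leq1$ or $[1:y]$ with $|y|\leq1$. In a sequence of points, one of these two forms occurs for $\mathcal{D}$-almost all indices.

(2) Take the limit in \eqref{E:pred}. The denominators tend to $1$.

(3) By (2), $d(\rho(x,y),\infty)=|y|$. So $d(\hat a,\infty)=1$. Conversely, if $|y|=1$, then $x/y\in R_K$ and $\rho(x,y)=\rho(x/y,1)$.
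\end{proof}

\section{Main theorem}\label{S:main}
We now recall the classes of Hils and Ludwig and show that they record nothing but the theory of the underlying field.

\begin{definition}\label{D:classes}
A \textit{pair} $\fp=(\fG,\fF)$ consists of the complete theory $\fG$ of a regular dense group $\Delta$ and the complete theory $\fF$ of a field $l$ of characteristic $0$. We put
\[T(\fp):=\Th\bigl(l((t^\Delta))\bigr)\qquad\text{and}\qquad\fp^{\sh}:=(\DOAG,T(\fp)).\]
The pair $\fp$ is \textit{admissible} if there is no pair $\fq\neq\fp$ with $\fq^{\sh}=\fp$. In this case $\mathcal{C}(\fp)$ is the class of all $K$ with $\inv(K)\in\{\fp,\fp^{\sh}\}$.
\end{definition}

Spelled out, $(\fG,\fF)$ is admissible if either $\fG\neq\DOAG$, or $\fG=\DOAG$ and $T(\fq)\neq\fF$ for every pair $\fq\neq(\DOAG,\fF)$. This is the condition of \cite[Definitions~4.1 and 4.2]{HL}. By the AKE principle, $T(\fp)$ is well defined, and
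\begin{equation}\label{E:T}
T(\inv(v))=\Th(L)\quad\text{for every good valuation $v$ on a field $L$.}
\end{equation}

\begin{lemma}\label{L:fibres}
Let $\fp$ and $\fq$ be pairs.
\begin{enumerate}
\item $T(\fp^{\sh})=T(\fp)$.
\item If $T(\fp)=T(\fq)$ and $\fp\neq\fq$, then one of $\fp$, $\fq$ equals $(\DOAG,T(\fp))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By compactness, some field $L$ has a good valuation with invariant $\fp$ and non-archimedean value group. This valuation has a proper non-trivial coarsening $w$. By Lemma~\ref{L:coarse} and \eqref{E:T}, $\inv(w)=\fp^{\sh}$ and $T(\fp^{\sh})=\Th(L)=T(\fp)$.

(2) We use Robinson's Joint Consistency Theorem \cite[Theorem~2.2.23]{CK}: two consistent theories which contain the same complete theory in the intersection of their languages have a consistent union. Apply it to the theories of two Hahn series fields with invariants $\fp$ and $\fq$, written in $\lring$ with different predicates for the two valuation rings. We obtain a field $L\models T(\fp)$ with good valuations $v$ and $w$ of invariants $\fp$ and $\fq$. As $\fp\neq\fq$, the rings $\Ov$ and $\Ow$ are distinct, and by Lemma~\ref{L:incomparable} one contains the other. Now apply Lemma~\ref{L:coarse}.
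\end{proof}

\begin{proposition}\label{P:classes}
We have $K\equiv F$ if and only if $K,F\in\mathcal{C}(\fp)$ for some admissible pair $\fp$.
\end{proposition}

\begin{proof}
By \eqref{E:T} and Lemma~\ref{L:fibres}(1), every member of $\mathcal{C}(\fp)$ has $\lring$-theory $T(\fp)$.

Conversely, let $K\equiv F$ and let $\Phi$ be the set of pairs $\fq$ with $T(\fq)=\Th(K)$. It contains $\inv(K)$ and $\inv(F)$, and all its members have the same shift $\fs=(\DOAG,\Th(K))$. By Lemma~\ref{L:fibres}, $\Phi$ consists of $\fs$ and at most one other pair. So $\Phi=\{\fp,\fp^{\sh}\}$, where $\fp$ is the other pair if there is one, and $\fp=\fs$ if not. It remains to see that $\fp$ is admissible. If $\fq^{\sh}=\fp$, then $\fq\in\Phi$ by Lemma~\ref{L:fibres}(1). Hence $\fp=\fs$, so $\Phi=\{\fp\}$ and $\fq=\fp$.
\end{proof}

\begin{theorem}[Theorem A]\label{T:main}
For metric valued fields $K$ and $F$ of equicharacteristic $0$ whose value groups are dense, $\kpro\equiv\fpro$ holds precisely when there is an admissible pair $(\fG,\fF)$ with $K,F\in\mathcal{C}(\fG,\fF)$.
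\end{theorem}

\begin{example}
Let $\Gamma=\{2^r:r\in\mathbb{Z}[1/2]\}$ and $K=\mathbb{C}((t^\Gamma))$. Give $F=K((u^{\Rp}))$ the $u$-adic absolute value, which is trivial on $K$. Then $\inv(K)$ is admissible and $\inv(F)=\inv(K)^{\sh}$. So $\kpro\equiv\fpro$, although neither the value groups nor the residue fields are elementarily equivalent.
\end{example}

In view of Proposition~\ref{P:classes}, the theorem can be restated as follows.

\begin{corollary}[Theorem B]\label{C:ring}
For $K$ and $F$ as in Theorem~\ref{T:main}, $\kpro\equiv\fpro$ holds precisely when $K\equiv F$ in $\lring$.
\end{corollary}

\section{Proof of Theorem~A}\label{S:proof}
It remains to show that the theories of $\kpro$ and of $\ell_K$ determine each other.

\begin{proposition}\label{P:down}
If $\kpro\equiv\fpro$, then $\ell_K\equiv\ell_F$.
\end{proposition}

\begin{proof}
Say that $(a_1,\dots,a_n)\in R_K^n$ and $(b_1,\dots,b_n)\in R_F^n$ \textit{match} if $(\hat a_1,\dots,\hat a_n)$ in $M_K$ and $(\hat b_1,\dots,\hat b_n)$ in $M_F$ have the same type. The empty tuples match, as $M_K\equiv M_F$. For an integer polynomial $P$, Lemma~\ref{L:coordinates}(2) gives
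\[P(\res a_1,\dots,\res a_n)=0\iff\|P(\hat a_1,\dots,\hat a_n)\|<1,\]
and likewise for $F$. So for matching tuples, $\res a_j\mapsto\res b_j$ is a partial isomorphism from $\ell_K$ to $\ell_F$.

Given matching tuples and $a\in R_K$, Fact~\ref{F:sat} provides $m\in M_F$ such that $(\hat a_1,\dots,\hat a_n,\hat a)$ and $(\hat b_1,\dots,\hat b_n,m)$ have the same type. Then $d(m,\infty)=d(\hat a,\infty)=1$, so $m=\hat b$ for some $b\in R_F$ by Lemma~\ref{L:coordinates}(3). The tuples extended by $a$ and $b$ match again. The same holds with $K$ and $F$ interchanged. Our partial isomorphisms thus form a back-and-forth system, and $\ell_K\equiv\ell_F$.
\end{proof}

\begin{proposition}\label{P:up}
If $\ell_K\equiv\ell_F$, then $\kpro\equiv\fpro$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:shift} and Lemma~\ref{L:constant},
\begin{equation}\label{E:equiv}
(K^{\cl},w_K,c_K)\equiv(F^{\cl},w_F,c_F)\quad\text{in }\lcval.
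\end{equation}
Let $E$ range over $K$ and $F$. A \textit{step function} in $n$ variables is a pair of maps $g_E:S_E^n\to A$ to a finite set $A\subseteq[0,1]$ such that, for each $r\in A$, a single $\lcval$-formula defines $g_E^{-1}(r)$ in both structures.

Applying a connective to step functions gives a step function. So does taking $\sup$ or $\inf$ over one variable. Indeed, $A$ is finite, and since one formula defines both sets $S_E$, it is a first-order condition that a given $r\in A$ is attained.

\begin{claim}
For every $\lp$-formula $\varphi(x_1,\dots,x_n)$ and every $\varepsilon>0$ there is a step function $g$ with $|\varphi^{M_E}(\rho(\bar s))-g_E(\bar s)|\leq\varepsilon$ for both $E$ and all $\bar s\in S_E^n$.
\end{claim}

We argue by induction on $\varphi$. If $\varphi$ is atomic, then by Lemma~\ref{L:coordinates}(2) there is an integer polynomial $Q$, independent of $E$, with $\varphi^{M_E}(\rho(\bar s))=|Q(\bar s)|$. Take an integer $q\geq1/\varepsilon$ and round $|Q(\bar s)|$ up to the set $\{2^{-j/q}:0\leq j\leq q^2\}$. The result is a step function by \eqref{E:scale}, and the error is at most $\max(2^{-q},1-2^{-1/q})\leq1/q$. The case of a connective follows from its uniform continuity. Finally, as $\rho$ is surjective, a supremum or infimum over $M_E$ may be taken over $S_E$, and this operation does not increase the error. The claim follows.

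Now let $\varphi$ be a sentence. Then $g_K$ and $g_F$ are numbers determined by the truth values of the same $\lcval$-sentences, so they are equal by \eqref{E:equiv}. Hence $|\varphi^{M_K}-\varphi^{M_F}|\leq2\varepsilon$ for every $\varepsilon>0$. Therefore $\kpro\equiv M_K\equiv M_F\equiv\fpro$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:ring}]
By Propositions~\ref{P:down} and~\ref{P:up}, $\kpro\equiv\fpro$ is equivalent to $\ell_K\equiv\ell_F$. By Proposition~\ref{P:shift} this is equivalent to $K\equiv F$, and by Proposition~\ref{P:classes} to the existence of an admissible pair whose class contains both $K$ and $F$.
\end{proof}

\end{document}
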